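\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Trace Forms, Clifford Modules and Multiplicities for Classical Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\sub}[1]{\refstepcounter{subsection}\par\bigskip\noindent
  \textbf{\thesubsection. #1}\quad}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\par\medskip}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Orb}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
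\maketitle

\begin{abstract}
A nilpotent orbit $\Orb$ in the even part of a classical simple Lie
superalgebra $\g$ determines a symmetric form on $\g_1$. Musson computed its
rank $k(\Orb)$, deduced a lower bound for multiplicities of $U(\g)$-modules,
and attained the bound by parabolic induction. We give a short proof of these
results. Trace identities show that $k(\Orb)=\dim[x,\g_1]$ for $x\in\Orb$,
except for certain orbits in type $Q$, where it is smaller by two. The bound
comes from counting anticommuting operators, and takes the stronger form of a
divisibility.
\end{abstract}

\section{Introduction}

The odd part of a Lie superalgebra $\g$ forces its modules to be large. On an
associated graded module $\g_1$ acts by Clifford relations, and a Clifford
algebra of high rank has no small representations. Musson [M] made this precise
for classical simple $\g$. His main result has three parts. The first is a
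formula, in terms of partitions, for the rank $k(\Orb)$ of the form on $\g_1$
attached to a nilpotent orbit $\Orb\subseteq\g_0$. The second is the bound
$e(M)\geq 2^{\lceil k(\Orb)/2\rceil}e(X)$ for a module $M$ whose associated
variety $X$ is the closure of $\Orb$ or of one of its orbital varieties. The
third says that a module induced from a character of a good parabolic attains
the bound, is critical and has a primitive annihilator. We prove all three in
full, see Theorems \ref{rank}, \ref{bound} and \ref{induced}.

In [M] the rank is found from the matrix of structure constants of $\g$, one
family at a time. When $\g$ has a nondegenerate even invariant form there is a
known shortcut: the rank is that of $\ad x$ on $\g_1$. See [M, 6.1], and
[WZ1], [Ho] for the centralizers involved. A similar description for the
nonsimple algebra $\qq(n)$ appears in [WZ2, Section 4.1]. We use both, and claim
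no novelty for them.

The laborious cases are the simple algebras of types $P$ and $Q$. Coadjoint
stabilizers in type $P$ occur in [S, Lemma 6.1], and the maximal rank of the form
in [RSYZ]. For arbitrary nilpotent orbits, however, the only proofs we know are
those of [M, 3.12 and 3.13], by a system of recurrences for $Q$ and a row
reduction for $P$. We replace the first by two explicit matrices. For the
second we choose a \emph{symmetric} matrix $x$ in the orbit. The odd part is then
identified with the space of all square matrices, and the form becomes
\[ (u,u')\longmapsto \tfrac12\tr(u^t[u',x]), \]
whose rank can be read off. A single count of Jordan blocks gives the partition
formulas in every type.

The bound on multiplicities is obtained in [M] from a correspondence between
prime ideals, the structure of Clifford algebras over function fields, and
affiliated series. We simply localize at a component of the support and add the
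parity operator to the Clifford generators. This last device is familiar from
graded Clifford modules [ABS]. The outcome is a divisibility, reminiscent of the
super Kac--Weisfeiler property of [WZ1]. The idea of deducing criticality from
the bound is Musson's. Our proof of primitivity is a direct version of a growth
argument of the kind used in [Ja, Kapitel 8].

Section 2 contains notation and two lemmas of linear algebra. We compute the
rank in Section 3, list good parabolics in Section 4, and turn to modules in
Section 5. No result of [M] is used in the proofs. The further topics of [M],
such as Goldie ranks of rings of finite endomorphisms and the construction of
supergroup orbits, are not treated. References to [M] are to the subsections of
the arXiv version.

\section{Preliminaries}

\sub{The Odd Form.}\label{form}
Throughout, $\g=\g_0\oplus\g_1$ is a finite dimensional complex Lie superalgebra
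and $R=S(\g_0)$ is the ring of polynomial functions on $\g_0^*$. Each
$\chi\in\g_0^*$ gives a symmetric form $\beta_\chi(u,v)=\chi([u,v])$ on $\g_1$.

Let $q$ be a prime ideal of $R$, with zero set $X$, and let $F$ be the field of
fractions of $R/q$. The bracket defines a symmetric $F$-bilinear form $\beta_q$
on $\g_1\otimes F$. Write $k(q)=k(X)$ for its rank and put
$\ell(q)=\ell(X)=\lceil k(q)/2\rceil$. Let $C_q$ be the Clifford algebra, with
relations $uv+vu=\beta_q(u,v)$, of the quotient of $\g_1\otimes F$ by the radical
of $\beta_q$. It is called \emph{split} if it has a simple module of dimension
$2^{\ell(q)}$ over $F$. Since rank is detected by minors, $k(X)$ is the largest
rank of a form $\beta_\chi$ with $\chi\in X$.

When $\g_0$ is reductive we identify it with $\g_0^*$ by a nondegenerate
invariant form. The resulting correspondence of nilpotent orbits does not depend
on the form, because such an orbit is a product of cones in the simple factors.
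The adjoint group of $\g_0$ is generated by exponentials of nilpotent elements of
$[\g_0,\g_0]$, and these extend to automorphisms of $\g$. So $\rank\beta_x$ is
constant on a nilpotent orbit $\Orb$, and it cannot increase on the boundary.
We denote this constant by $k(\Orb)$ and put
$\ell(\Orb)=\lceil k(\Orb)/2\rceil$. Then
\begin{equation}\label{sub}
k(X)=k(\Orb)\quad\text{if $X\subseteq\overline{\Orb}$ is closed, irreducible and
meets $\Orb$.}
\end{equation}
This applies to $\overline\Orb$ and to the closures of its orbital varieties.

\sub{Jordan Types.}
For partitions $\mu,\nu$ with duals $\mu',\nu'$ put
$\langle\mu,\nu\rangle=\sum_i\mu_i'\nu_i'$. The following count is classical.

\begin{lemma}\label{jordan}
Let $x,y$ be nilpotent matrices of sizes $m,n$ and Jordan types $\mu,\nu$. Then
$x\otimes1+1\otimes y$ has rank $mn-\langle\mu,\nu\rangle$. So do the two
operators $a\mapsto xa\pm ay$ on $m\times n$ matrices.
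\end{lemma}
\pf For single blocks of sizes $i$ and $j$, the first operator is multiplication
by $s+t$ on $\C[s,t]/(s^i,t^j)$. Its cokernel $\C[s]/(s^i,s^j)$ has dimension
$\min(i,j)$. In general, therefore, the cokernel has dimension
\[ \sum_{i,j}\min(\mu_i,\nu_j)
 =\sum_{r\geq1}\bigl|\{(i,j)\mid\mu_i\geq r,\ \nu_j\geq r\}\bigr|
 =\langle\mu,\nu\rangle. \]
The last statement follows because $\pm y^t$ also has type $\nu$. \done

\sub{Anticommuting Operators.}

\begin{lemma}\label{anti}
Let $W$ be a finite dimensional vector space over a field containing $\C$.
If $W$ carries $2j$ pairwise anticommuting operators
$\gamma_1,\ldots,\gamma_{2j}$ whose squares are nonzero scalars, then $2^j$
divides $\dim W$.
\end{lemma}
\pf After extending the field and rescaling we have $\gamma_i^2=1$. If $j>0$
then $(\gamma_1\gamma_2)^2=-1$, so $W$ is the sum of the two eigenspaces of
$\gamma_1\gamma_2$. They are exchanged by $\gamma_1$ and preserved by
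$\gamma_3,\ldots,\gamma_{2j}$. Use induction on $j$. \done

\sub{Filtrations and Multiplicities.}\label{mult}
Let $\{U_n\}$ be the filtration of $U(\g)$ in which $\g_1$ has degree one and
$\g_0$ has degree two. The ring $S=\gr U(\g)$ contains $R$ as a central
subalgebra lying in even degrees. It is finite over $R$, and is generated over
$R$ by $\g_1$, whose elements satisfy $uv+vu=[u,v]$.

If $N\neq0$ is a finitely generated graded $R$-module, then
$\sum_{i\leq 2n}\dim N(i)$ is eventually a polynomial in $n$. We write its
leading term as $e(N)n^{d(N)}/d(N)!$, and put $d(0)=-\infty$. For a component $X$
of the support of $N$, the prime ideal $q$ of $X$ is homogeneous. Let $m_q(N)$ be
the length of the $R_q$-module $N_q$, and put $e(X)=e(R/q)$. Filtering $N$ by
graded modules with prime annihilators [Ha, I.7.4] shows that $d(N)$ is the
dimension of the support and that
\begin{equation}\label{assoc}
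e(N)=\sum_{\dim X=d(N)}m_q(N)\,e(X).
\end{equation}

A finitely generated $U(\g)$-module $M$, which need not be
$\mathbb{Z}_2$-graded, has a good filtration, that is, one with $\gr M$ finitely
generated over $S$. The numbers $d(M)=d(\gr M)$ and $e(M)=e(\gr M)$ do not depend
on the filtration. They are the Gelfand--Kirillov dimension and the multiplicity
of $M$ over $U(\g_0)$. The support of $\gr M$ is the \emph{associated variety} of
$M$. We call $M$ \emph{critical} if all its nonzero submodules have the same $d$
and $e$ as $M$.

\section{Rank Formulas}

\sub{The Result.}
We recall the list of classical simple Lie superalgebras with $\g_1\neq0$ from
[K]. The algebras $sl(m,n)$ with $m\neq n$, $psl(n,n)$, $osp(m,2r)$, $G(3)$,
$F(4)$ and $D(2,1;\alpha)$ have a nondegenerate even invariant form, as does the
nonsimple algebra $gl(m,n)$. Two series remain. Consider matrices
\[ \begin{bmatrix}a&b\\ b&a\end{bmatrix}
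\qquad\text{and}\qquad
\begin{bmatrix}a&b\\ c&-a^t\end{bmatrix} \]
with blocks in the space $M_n$ of $n\times n$ matrices. Those of the first kind
form $\qq(n)$. The derived algebra $\qq(n)'$ is given by $\tr b=0$, and
$Q(n-1)$ is its quotient by the scalars. Those of the second kind with
$\tr a=0$, $b^t=b$ and $c^t=-c$ form $P(n-1)$. Both $Q(n-1)$ and $P(n-1)$ are
simple for $n\geq3$.

Let $x\in\g_0$ be nilpotent. In types $P$ and $Q$, let $\mu$ be its Jordan type
as an element of $sl(n)$. For $gl(m,n)$ and its relatives, let $\mu,\nu$ be its
types on $\C^m$ and $\C^n$. For $osp(m,2r)$, $G(3)$ and $F(4)$, the algebra $\g_0$
is a product of two factors and $\g_1=V_1\otimes V_2$. Here $V_1$ is respectively
the natural $so(m)$-module, the $7$-dimensional $G_2$-module and the spin module
of $so(7)$, and $V_2$ is the natural module of $sp(2r)$ or $sl(2)$. In these cases
$\mu,\nu$ are the types of the two components of $x$ on $V_1,V_2$.

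Put $\epsilon=1$ if $\g$ is $\qq(n)'$ or $Q(n-1)$ and every part of $\mu$ is even.
Put $\epsilon=0$ in all other cases.

\begin{theorem}\label{rank}
Let $\g$ be one of the algebras in the table, and let $\Orb$ be the orbit of a
nilpotent element $x\in\g_0$. Then
\[ k(\Orb)=\dim[x,\g_1]-2\epsilon, \]
and this number has the following values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|}\hline
\g & k(\Orb)\\ \hline
gl(m,n),\ sl(m,n),\ psl(n,n) & 2(mn-\langle\mu,\nu\rangle)\\
osp(m,2r)\ (m\geq1),\ G(3),\ F(4) & \dim\g_1-\langle\mu,\nu\rangle\\
D(2,1;\alpha) & 0,\ 4,\ 4,\ 5\\
\qq(n),\ \qq(n)',\ Q(n-1) & n^2-\langle\mu,\mu\rangle-2\epsilon\\
P(n-1) & n^2-\langle\mu,\mu\rangle\\ \hline
\end{array}
\]
The entries for $D(2,1;\alpha)$ correspond to $x$ having $0,1,2,3$ nonzero
components in $\g_0=sl(2)^3$.
\end{theorem}

For $osp(1,2r)$ and $osp(2,2r)$ we have $\mu=(1)$ and $\mu=(1,1)$, so $k(\Orb)$
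is $\rank x$ and $2\rank x$ respectively. The proof occupies the next three
subsections.

\sub{Algebras with an Invariant Form.}
If $(\ ,\ )$ is a nondegenerate even invariant form, then
\[ \beta_x(u,v)=(x,[u,v])=([x,u],v), \]
so $\rank\beta_x=\dim[x,\g_1]$. This also covers $sl(n,n)$, where $\g_1$ and
$\beta_x$ are the same as for $gl(n,n)$.

In the first row of the table, $\g_1$ consists of two rectangular blocks, and
$x=(x_1,x_2)$ acts on them by $b\mapsto x_1b-bx_2$ and $c\mapsto x_2c-cx_1$. In
the second row it acts by $x_1\otimes1+1\otimes x_2$. Lemma \ref{jordan} gives
the ranks.

For $D(2,1;\alpha)$ we have $\g_1=\C^2\otimes\C^2\otimes\C^2$. Up to the order of
the factors, a nonzero $x$ acts as multiplication by $r$, $r+s$ or $r+s+t$ on
$\C[r,s,t]/(r^2,s^2,t^2)$. The cokernel is $\C[s,t]/(s^2,t^2)$ in the first two
cases and $\C[s,t]/(s^2,t^2,st)$ in the third. The ranks are thus $4,4,5$.

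\sub{Type $Q$.}
For $\qq(n)$ we have $\g_1=M_n$, and the bracket of two odd elements is $ab+ba$.
Hence
\[ \beta_x(a,b)=\tr\bigl(x(ab+ba)\bigr)=\tr(a\,Tb),
\qquad\text{where } Tb=xb+bx. \]
By Lemma \ref{jordan}, both $T$ and $\ad x$ have rank $n^2-\langle\mu,\mu\rangle$
on $M_n$.

For $\qq(n)'$ and $Q(n-1)$ we restrict $\beta_x$ to the hyperplane $sl(n)$. The
rank of $\ad x$ is unchanged, since $\ad x$ kills the identity matrix. We must
show that the rank of $\beta_x$ drops by $2\epsilon$. On each Jordan block take a
basis $v_1,\ldots,v_r$ with $xv_i=v_{i-1}$, where $v_0=0$.

Suppose some block has odd size. Put $sv_i=(-1)^{i-1}v_i$ on this block and $s=0$
on the others. Then $Ts=0$ and $\tr s=1$. So $\C s$ is a complement to $sl(n)$
inside the radical of $\beta_x$, and the rank is unchanged.

Suppose all blocks have even size. Put $yv_{2i-1}=v_{2i}$ and $yv_{2i}=0$ on every
block. Then $Ty=1$ and $\tr y=0$. Thus $\beta_x(a,y)=\tr a$, so $y$ is isotropic
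and $y^\perp=sl(n)$. Together with any matrix of trace one, $y$ spans a
nondegenerate plane $H$. We have orthogonal decompositions
\[ M_n=H\oplus H^\perp,\qquad sl(n)=\C y\oplus H^\perp, \]
and the rank drops by two.

\sub{Type $P$.}
We may take $x$ to be a symmetric matrix, by a classical observation. A Jordan
block is self-adjoint for the symmetric form with ones on the antidiagonal. So
$x$ is self-adjoint for some nondegenerate symmetric form, and its matrix in an
orthonormal basis is symmetric.

Identify the odd element with blocks $b,c$ with the matrix $u=b+c$. This
identifies $\g_1$ with $M_n$, and $u^t=b-c$. The bracket of $u$ and $u'=b'+c'$ has
upper left block $bc'+b'c$, so $\beta_x(u,u')=\tr\bigl(x(bc'+b'c)\bigr)$. On the
other hand
\[ \tr(u^t[u',x])=\tr(x[u^t,u'])=\tr(x[b,c'])+\tr(x[b',c]), \]
because the skew matrices $[b,b']$ and $[c,c']$ have zero trace against $x$.
Transposition gives $\tr(xc'b)=-\tr(xbc')$ and $\tr(xcb')=-\tr(xb'c)$. Therefore
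\[ \tr(u^t[u',x])=2\beta_x(u,u'). \]
As $\tr(u^tu')$ is nondegenerate, $\beta_x$ has the same rank as
$u'\mapsto u'x-xu'$. By Lemma \ref{jordan} this is $n^2-\langle\mu,\mu\rangle$.

Finally, $\ad x$ acts on $\g_1$ by $b\mapsto xb+bx$ and $c\mapsto-(xc+cx)$. Its
rank is that of $u\mapsto xu+ux$, which is again $n^2-\langle\mu,\mu\rangle$.
This proves Theorem \ref{rank}. \done

\noindent{\bf Remark.} The space $[x,\g_1]$ is the odd part of $[x,\g]$, the
tangent space to the adjoint orbit of $x$ under a supergroup with Lie superalgebra
$\g$. So the agreement of $k(\Orb)$ with the odd dimension of this orbit, noted in
[M, Section 6], holds precisely when $\epsilon=0$.

\section{Good Parabolic Subalgebras}

\sub{Definition.}\label{par}
Assume that $\g_0$ is reductive. Let $\p$ be a subalgebra of $\g$ such that $\p_0$
is parabolic in $\g_0$, and assume that a Cartan subalgebra $\h_0\subseteq\p_0$
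acts semisimply on $\g$. All the parabolics of [M, 4.1] are of this kind. Put
\[ d=\dim\g_0/\p_0,\qquad c=\dim\g_1/\p_1. \]
The annihilator $Y\subseteq\g_0^*$ of $\p_0$ is identified with the nilradical of
$\p_0$. A unique nilpotent orbit $\Orb$, the Richardson orbit, meets $Y$ in a dense
subset [CM, 7.1]. By (\ref{sub}) we have $k(Y)=k(\Orb)$. Following [M], we call
$\p$ \emph{good} if $c=\ell(\Orb)$.

\sub{Examples.}
Decompose the natural module of $gl(m,n)$ into graded subspaces
$V(1),\ldots,V(t)$ of dimensions $(r_i,s_i)$, and let $\p$ be the block upper
triangular subalgebra. For $\qq(n)$, use the same decomposition of $\C^n$ in the
even and the odd part, so that $r_i=s_i$. For the subalgebras and quotients in
Theorem \ref{rank}, take intersections and images. Arrange the $r_i$ and the $s_i$
in decreasing order to get partitions $\mu'$ and $\nu'$. The Richardson orbit then
has type $(\mu,\nu)$, or type $\mu$ in the queer case [CM, Theorem 7.2.3]. Every
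nilpotent orbit arises in this way.

\begin{lemma}
For $gl(m,n)$, $sl(m,n)$ and $psl(n,n)$, the subalgebra $\p$ is good exactly when
one permutation puts both $(r_i)$ and $(s_i)$ in decreasing order. For $\qq(n)$ it
is always good. For $\qq(n)'$ and $Q(n-1)$ it is good exactly when $\mu$ has an odd
part.
\end{lemma}
\pf Count the odd entries below the diagonal blocks. In the first case
$c=mn-\sum r_is_i$. By Theorem \ref{rank}, $\p$ is good exactly when
$\sum r_is_i=\sum\mu_i'\nu_i'$, and this is the case of equality in the
rearrangement inequality. In the other cases
$c=\sum_{i>j}r_ir_j=\frac12(n^2-\langle\mu,\mu\rangle)=\ell(\Orb)+\epsilon$. \done

\section{Multiplicities and Induced Modules}

\sub{The Lower Bound.}
In this subsection $\g$ is arbitrary.

\begin{theorem}\label{bound}
Let $N\neq0$ be a finitely generated graded $S$-module, and let $q$ be a prime
minimal over $\ann_RN$.
\begin{itemize}
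\item[(a)] The number $m_q(N)$ is a positive multiple of $2^{\ell(q)}$. Hence
\[ e(N)\geq\sum_X 2^{\ell(X)}e(X), \]
where $X$ runs over the components of the support of dimension $d(N)$.
\item[(b)] If $m_q(N)=2^{\ell(q)}$, then $C_q$ is split.
\end{itemize}
\end{theorem}
\pf Write $k=k(q)$ and $\ell=\ell(q)$.

(a) Let $\tau$ act on $N(i)$ by $(-1)^i$. Both $\tau$ and the elements of $\g_1$
act $R$-linearly on $N$, and $\tau$ anticommutes with $\g_1$. They therefore act
on each of the $F$-vector spaces
\[ W_j=q^jN_q/q^{j+1}N_q. \]
Choose pairwise orthogonal nonisotropic vectors
$u_1,\ldots,u_k\in\g_1\otimes F$. Then $\tau,u_1,\ldots,u_k$ are $k+1\geq2\ell$
anticommuting operators on $W_j$ whose squares are nonzero scalars. By Lemma
\ref{anti}, $2^\ell$ divides $\dim_FW_j$. So it divides
$m_q(N)=\sum_j\dim_FW_j$, which is positive. The inequality follows from
(\ref{assoc}).

(b) Let $L$ be a simple quotient of $W_0\neq0$ as a module for the Clifford
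algebra of $\beta_q$. The radical of $\beta_q$ generates a nilpotent ideal, so $L$
is a simple $C_q$-module, and $\dim_FL\leq m_q(N)=2^\ell$. We need the opposite
inequality. For even $k$ it is Lemma \ref{anti}.

For odd $k$ we use the discriminant, as in [M, 2.1]. The element
$z=u_1\cdots u_k$ is central in $C_q$. Up to a square in $F$, its square is a
nonzero Gram determinant of $k$ elements of $\g_1$. This determinant is a
homogeneous polynomial of odd degree on the zero set of $q$, so it is not a square
in $F$. Thus $F[z]$ is a quadratic field extension of $F$. Lemma \ref{anti},
applied over $F[z]$ to $u_1,\ldots,u_{k-1}$, gives
$\dim_FL\geq2\cdot2^{\ell-1}$. \done

Suppose the associated variety $X$ of a $U(\g)$-module $M$ is the closure of a
nilpotent orbit $\Orb$, or of one of its orbital varieties. Taking $N=\gr M$ and
using (\ref{sub}), we get
\[ e(M)\geq2^{\ell(\Orb)}e(X), \]
and equality implies that the Clifford algebra of $X$ is split. Theorem
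\ref{bound} contains the lemma of [M, 5.1], without its hypothesis of torsion
freeness. Applied to the factors of a series of graded submodules, it gives the
inequality of [M, 5.2].

\sub{Attaining the Bound.}
We return to the notation of Section \ref{par}. Choose bases $y_1,\ldots,y_d$ and
$z_1,\ldots,z_c$ for complements to $\p_0$ in $\g_0$ and to $\p_1$ in $\g_1$. We
write $y^az^b$ for the ordered monomial with exponents $a\in\mathbb{N}^d$ and
$b\in\{0,1\}^c$.

\begin{theorem}\label{induced}
Let $\p$ be a good parabolic with Richardson orbit $\Orb$, let $\C v$ be a one
dimensional $\p$-module, and put $M=U(\g)\otimes_{U(\p)}\C v$.
\begin{itemize}
\item[(a)] The associated variety of $M$ is $Y$, and $e(M)=2^{\ell(\Orb)}$. The
algebra $C_q$ is split for $q=R\p_0$.
\item[(b)] The module $M$ is critical.
\item[(c)] The annihilator of $M$ in $U(\g)$ is primitive.
\end{itemize}
\end{theorem}
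\pf (a) Put $M_n=U_nv$ and $N=\gr M$. By the PBW theorem, the vectors $y^az^bv$
with $2|a|+|b|\leq n$ form a basis of $M_n$. Now $\p_0$ is central in $S$ and
kills the generator of $N$, so $qN=0$. Hence $N$ is free of rank $2^c$ over
$A=R/q=\C[y_1,\ldots,y_d]$. Its support is the linear space $Y$, and
$e(M)=m_q(N)=2^c=2^{\ell(q)}$. Splitting follows from Theorem \ref{bound}(b).

(b) Give a nonzero submodule $M'$ the induced filtration. Then $\gr M'$ is a
nonzero graded $S$-submodule of $N$. It is torsion free over $A$, and its rank
$m_q(\gr M')$ is at most $2^c$. By Theorem \ref{bound}(a) this rank is a positive
multiple of $2^c$, so it equals $2^c$. Therefore $d(M')=d$ and $e(M')=2^c$.
Moreover $N/\gr M'$ is a torsion $A$-module, so
\begin{equation}\label{small}
\dim M_n/(M_n\cap M')=O(n^{d-1}).
\end{equation}

(c) The module $M$ is finitely generated over $U(\g_0)$ and semisimple over
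$\h_0$, and each $M_n$ is a finite dimensional $\p_0$-module. So $M$ belongs to
the BGG category of $\g_0$, whose objects have finite length [Hu, 1.11]. Thus $M$
has a simple $U(\g)$-submodule $M'$. We show that $I=\ann M'$ kills $M$.

Otherwise $uw\neq0$ for some $u\in I\cap U_r$ and $w\in M_t$. The finite
dimensional space $E=I\cap U_r$ is stable under $\ad\g_0$, so
$\g_0EM_n\subseteq EM_{n+2}$. Hence $EM_{t+2n}$ contains the vectors $y^auw$ with
$|a|\leq n$. These $\binom{n+d}{d}$ vectors are linearly independent, since $N$ is
torsion free over $A$. But $EM'=0$, so (\ref{small}) gives
$\dim EM_{t+2n}=O(n^{d-1})$, a contradiction. \done

\sub{Restriction to the Even Part.}
The description of induced modules over $\g_0$ in [M, 5.3] was not needed above.
For completeness we derive it by the standard device of counting odd factors.
Here $\p$ need not be good.

\begin{proposition}
Let $L$ be a finite dimensional $\p$-module. As a $\g_0$-module,
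$M=\Ind_\p^\g L$ has a finite filtration with factors $\Ind_{\p_0}^{\g_0}L_i$,
where the $L_i$ are the composition factors of the $\p_0$-module
$\wedge(\g_1/\p_1)\otimes L$. In particular $\sum\dim L_i=2^c\dim L$.
\end{proposition}
\pf Let $M^j$ be the $\g_0$-submodule generated by the vectors $u_1\cdots u_iv$
with $i\leq j$, $u_1,\ldots,u_i\in\g_1$ and $v\in L$, and put $M^{-1}=0$. Modulo
$M^{j-1}$, the product $u_1\cdots u_jv$ is alternating in the $u_i$ and vanishes if
$u_j\in\p_1$. It is also $\p_0$-equivariant. We obtain a surjection
\[ \Ind_{\p_0}^{\g_0}\bigl(\wedge^j(\g_1/\p_1)\otimes L\bigr)
\longrightarrow M^j/M^{j-1}. \]
By induction, $M^j$ is spanned by the subspaces $y^az^bL$ with $|b|\leq j$. The PBW
theorem now shows that the surjection is bijective and that $M^c=M$. Since
induction is exact, we may refine the filtration using composition series of the
inducing modules. \done

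\begin{center}
{\large\bf References}
\end{center}
\begin{itemize}
\item[{[ABS]}] M. F. Atiyah, R. Bott and A. Shapiro, Clifford modules, Topology 3,
suppl.\ 1 (1964), 3--38.
\item[{[CM]}] D. H. Collingwood and W. M. McGovern, Nilpotent Orbits in Semisimple
Lie Algebras, Van Nostrand Reinhold, New York, 1993.
\item[{[Ha]}] R. Hartshorne, Algebraic Geometry, Graduate Texts in Mathematics 52,
Springer, 1977.
\item[{[Ho]}] C. Hoyt, Good gradings of basic Lie superalgebras, arXiv:1010.3412.
\item[{[Hu]}] J. E. Humphreys, Representations of Semisimple Lie Algebras in the
BGG Category $\mathcal{O}$, Graduate Studies in Mathematics 94, American
Mathematical Society, 2008.
\item[{[Ja]}] J. C. Jantzen, Einh\"ullende Algebren halbeinfacher Lie-Algebren,
Springer, Berlin, 1983.
\item[{[K]}] V. G. Kac, Lie superalgebras, Adv.\ Math.\ 26 (1977), 8--96.
\item[{[M]}] I. M. Musson, Lie superalgebras, Clifford algebras, induced modules and
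nilpotent orbits, Adv.\ Math.\ 207 (2006), 39--72; arXiv:math/0402089.
\item[{[RSYZ]}] Y. Ren, B. Shu, F. Yang and A. Zhang, Modular representations of
strange classical Lie superalgebras and the first super Kac--Weisfeiler
conjecture, arXiv:2307.00483.
\item[{[S]}] V. Serganova, On representations of the Lie superalgebra $p(n)$,
J. Algebra 258 (2002), 615--630; arXiv:2310.12566.
\item[{[WZ1]}] W. Wang and L. Zhao, Representations of Lie superalgebras in prime
characteristic I, arXiv:0808.0046.
\item[{[WZ2]}] W. Wang and L. Zhao, Representations of Lie superalgebras in prime
characteristic II: The queer series, arXiv:0902.2758.
\end{itemize}
\end{document}
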